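\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{The}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}

\newcommand{\field}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}

\title[Noether Numbers of Finite Groups of Lie Type]
{The Noether Numbers of the Irreducible Representations of the Finite Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\begin{abstract}
Let $G$ be a finite group of Lie type, other than $G_2(2^f)$, and let $V$ be
a non-trivial irreducible representation in the defining characteristic.
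We show that the Noether number of $\field[V]^G$ is $\omega^{1+o(1)}$, where
$\omega$ is the length of the orbit of a highest weight vector. The estimate
is uniform in the rank, the field and the weight. For a fixed weight we
obtain the exact order of growth. The proof combines a divisibility theorem
for degrees of invariants with a degree bound which holds for every modular
representation of a finite group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\field$ be an algebraically closed field of characteristic $p>0$ and let
a finite group $G$ act linearly on a non-zero finite dimensional vector space
$V$ over $\field$. The rule $(fg)(u)=f(gu)$ defines a right action on $V^*$
and on $\field[V]$. The {\it Noether number} $\beta=\beta(G,V)$ is the least
integer such that $\field[V]^G$ is generated in degrees at most $\beta$.
For example, Dickson's theorem \cite{Dickson11} gives $\beta=q^n-1$ for the
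natural representation of $GL_n(\field_q)$. This is the length of the orbit
of a basis vector.

Our aim is to show that, asymptotically, the same description of $\beta$
applies to the irreducible representations of the finite groups of Lie type
in characteristic $p$. Few of these rings of invariants have been computed.
For natural representations, the symplectic groups were treated by
Carlisle and Kropholler (see \cite[\S 8.3]{Benson}), the unitary groups by
Chu and Jow \cite{CJ}, and the orthogonal groups of plus type in odd
characteristic by Campbell, Shank and Wehlau \cite{CSW}.
The symmetric powers of the natural representation of $SL_2(\field_p)$ give
Dickson's formal modular invariants of binary forms
\cite[Lecture III]{Dickson}. Hobson and Shank found generators for the
quadratic \cite{HS2} and the cubic \cite{HS3}.
The general estimate is Symonds' bound $\beta\leq \dim V\,(|G|-1)$, for
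$\dim V>1$ and $|G|>1$ \cite{Symonds}. Its proof rests on a regularity
theorem which we also use. We refer to Derksen-Kemper \cite{DK} and
Neusel-Smith \cite{NS} for invariant theory, and to Carter \cite{Carter},
Jantzen \cite{Jantzen} and Malle-Testerman \cite{MT} for groups of Lie type
and their representations. Logarithms are natural unless a base is shown.

By a {\it finite group of Lie type} we mean the group $G=\bG^{\sigma}$ of
fixed points of a Steinberg endomorphism $\sigma$ of a simply connected
simple algebraic group $\bG$ over $\field$. The twisted groups, including
those of Suzuki and Ree, are allowed. {\it We assume throughout that $\bG$ is
not of type $G_2$ when $p=2$.} Let $r$ be the rank of $\bG$. Fix a
$\sigma$-stable maximal torus $\bT$ in a $\sigma$-stable Borel subgroup
$\bB$, with simple roots $\Delta$ and root subgroups $\bU_{\alpha}$.
By Steinberg \cite[\S 13]{St68}, a non-trivial irreducible $\field G$-module
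$V$ is the restriction of an irreducible $\bG$-module $L(\lambda)$ with
$\lambda\neq0$. Let $v$ be a highest weight vector, let $P$ be the stabiliser
in $G$ of the line $\field v$, and let $Q$ be the unipotent radical of the
parabolic subgroup $P$. Define
$$c:=|Pv|\qquad\mbox{and}\qquad \omega:=|Gv|=c\,[G:P].$$
These numbers can be read off from $\lambda$, even when $\dim V$ is unknown.

Theorem~\ref{exact} shows that the least positive degree of a homogeneous
invariant which is non-zero at $v$ is exactly $c\,|Q|$. For the binary cubic
this is the degree of the invariant $\delta$ of \cite{HS3}.
The least degree needed to separate a fixed point from zero has been studied
by Elmer and Kohls \cite{EK1,EK2}, who showed that it is a power of $p$, and
by Kohls and Sezer \cite{KS}, who computed it for cyclic $p$-groups and gave
lower bounds in terms of orders of elements. Here the whole order of $Q$
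appears.

For the upper bound we work with an arbitrary finite group $G\neq1$.
Theorem~\ref{upper} shows that if $V^*$ is spanned by a finite $G$-stable set
$\Omega$, then
$$\beta(G,V)\leq 108\,\lceil\log_2|G|\rceil^4\,|\Omega|\,(1+\log|\Omega|).$$
This may be compared with G\"obel's bound \cite{Goebel}, which is quadratic
in $|\Omega|$ and requires $\Omega$ to be a basis.

Our main result, Theorem~\ref{maintheorem}, combines the two. There is an
absolute constant $C$ such that, for every finite group of Lie type and every
non-trivial irreducible $V$,
$$\omega\,C^{-\sqrt{\log\omega}}\ \leq\ \beta(G,V)\ \leq\ C\,\omega\,(\log\omega)^9.$$
When $\dim V$ is bounded, $\beta$ and $\omega$ agree up to a bounded factor.
For instance, the Noether number of the adjoint representation of $E_8(q)$
grows like $q^{58}$, whereas Symonds' bound grows like $q^{248}$.
For the binary form of degree $d<p$ under $SL_2(\field_q)$ we obtain
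$\beta=q(q-1)/\gcd(d,q-1)+O_d(q)$, see Theorem~\ref{binary}.
Theorem~\ref{general} extends the estimate in bounded dimension to completely
reducible finite linear groups, with no further hypothesis when $p$ is odd.

\section{Preliminaries, zero sets and highest weight vectors}

Up to and including Theorem~\ref{upper}, $G$ is an arbitrary finite group.
Let $Z_m\subseteq V$ be the common zero set of the homogeneous invariants of
degrees $1,\ldots,m$. If $\Omega$ is a finite $G$-stable spanning subset of
$V^*$, then the elementary symmetric functions in the members of $\Omega$
(the orbit Chern classes, see \cite{NS}) are invariant and have no common
zero except the origin. Thus
\begin{equation}\label{chern}
Z_m=\{0\}\quad\mbox{for }m\geq|\Omega|.
\end{equation}

\begin{Lem}\label{koszul}
$\beta(G,V)\leq 1+\sum_{m\geq1}\dim Z_m$. In particular
$\beta(G,V)\leq|\Omega|\dim V$.
\end{Lem}

\begin{proof}
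Write $R=\field[V]^G$ and $y_m=\dim Z_m$. Let $s$ be least with $y_s=0$ and
put $Y=y_1+\cdots+y_{s-1}$, so that $s\leq Y+1$. Symonds' regularity theorem
\cite{Symonds} states that the local cohomology module $H^i_{R_+}(R)$
vanishes in degrees greater than $-i$.

List bases of $R_1,\ldots,R_s$ in order of increasing degree. Let $K$ be the
Koszul complex over $R$ on an initial segment of the list, placed in
non-positive cohomological degrees. Let $a_i(K)$ be the top degree of the
local hypercohomology module $H^i_{R_+}(K)$, with $a_i(K)=-\infty$ if the
module is zero. We claim that if the segment includes all the elements of
degree less than $m$, and none of degree greater than $m$, then
\begin{equation}\label{ai}
a_i(K)\leq y_1+\cdots+y_{m-1}-im\qquad\mbox{for all } i\geq0.
\end{equation}
For the empty segment and $m=1$ this is Symonds' theorem. Adjoining an
element of degree $m$ replaces $K$ by a mapping cone $K'$, and the exact
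sequence
$$H^i_{R_+}(K)\longrightarrow H^i_{R_+}(K')\longrightarrow H^{i+1}_{R_+}(K)(-m)$$
shows that (\ref{ai}) is preserved. Suppose all the elements of degree $m$
have been adjoined. The cohomology modules of $K$ are then annihilated by
$R_1,\ldots,R_m$, so they have Krull dimension at most $y_m$. Hence
$H^i_{R_+}(K)=0$ for $i>y_m$. For $i\leq y_m$ we have $-im\leq y_m-i(m+1)$.
Therefore (\ref{ai}) holds with $m+1$ in place of $m$, and the claim follows
by induction.

For the complete list, the cohomology of $K$ has finite length, so
$H^0_{R_+}(K)=R/(R_1,\ldots,R_s)R$. By (\ref{ai}) this quotient vanishes in
degrees greater than $Y$. Thus $\beta\leq\max\{s,Y\}\leq Y+1$. The second
assertion follows from (\ref{chern}).
\end{proof}

Assume $G\neq1$, fix $\Omega$ as above, and put $\ell=\lceil\log_2|G|\rceil$.
Any generating set for a subgroup of $G$ contains a generating subset with at
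most $\ell$ elements. To bound $\dim Z_m$ we find a small set
$I\subseteq\Omega$ whose members have no common zero on $Z_m\setminus\{0\}$.
The next lemma chooses $I$ so that sets which avoid it cannot be almost
invariant unless they lie mainly in short orbits. Note that, for a subgroup
$S$, the normaliser $N_G(S)$ permutes the $S$-orbits in $\Omega$ of any given
length.

\begin{Lem}\label{hitting}
For each positive integer $h$ there is a set $I\subseteq\Omega$ with
$|I|\leq3\ell^2|\Omega|/h$ such that the following hold for every subgroup
$S$ of $G$.
\begin{enumerate}
\item Every $S$-orbit in $\Omega$ of length at least $h$ meets $I$.
\item Let $\mcA$ be a set of $S$-orbits, each of length $b<h$ and each
disjoint from $I$. Let $\Sigma$ be a non-empty subset of $N_G(S)$, and let
$\mcA_0$ consist of the members of $\mcA$ having more than $\lceil h/b\rceil$
translates under $\langle\Sigma\rangle$. Then some $g\in\Sigma$ satisfies
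$$|\mcA g\setminus\mcA|\geq\frac{b}{12h\ell}\,|\mcA_0|.$$
\end{enumerate}
\end{Lem}

\begin{proof}
A tree with at least $e\geq1$ edges is a union of edge-disjoint subtrees,
each having between $e$ and $3e$ edges. Indeed, if there are more than $3e$
edges, root the tree and take a lowest vertex with at least $e$ edges below
it. Each branch at this vertex has at most $e$ edges, so some union of these
branches has between $e$ and $2e$ edges. Remove this union, keeping the
vertex, and repeat.

Consider a subgroup $S$ together with $g_1,\ldots,g_{\ell}\in N_G(S)$. There
are at most $M:=|G|^{2\ell}$ such choices. Form the graph whose vertices are
the $S$-orbits $B\subseteq\Omega$ and whose edges join $B$ to $Bg_i$. The
vertices of a connected component have a common length $b$. If $b<h$ and the
component has more than $e:=\lceil h/b\rceil$ vertices, divide a spanning
tree into subtrees as above. For each subtree, {\it mark} the subset of
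$\Omega$ which is the union of its vertices. Also mark each $S$-orbit of
length at least $h$. Every marked set has at least $h$ points. A component
with $n$ vertices contributes at most $nb/h$ marked sets, so, over all
choices, at most $M|\Omega|/h$ sets are marked.

Select the points of $\Omega$ independently with probability
$\min\{1,(\log M)/h\}$. A given marked set is missed with probability at most
$1/M$. Add one point from each marked set which is missed. The expected size
of the resulting set is at most $(\log M+1)|\Omega|/h\leq3\ell^2|\Omega|/h$.
Hence some $I$ of the required size meets every marked set, and (1) holds.

For (2), choose $g_1,\ldots,g_{\ell}\in\Sigma$, with repetition allowed,
generating $\langle\Sigma\rangle$. The subtrees for this choice cover
$\mcA_0$. Each subtree has a vertex which meets $I$ and so lies outside
$\mcA$. Thus a subtree meeting $\mcA_0$ contains at most $3e$ members of
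$\mcA_0$, and has an edge with exactly one end in $\mcA$. The graph
therefore has at least $|\mcA_0|/(3e)$ such edges. On the other hand, their
number is at most
$$\sum_{i=1}^{\ell}\big(|\mcA g_i\setminus\mcA|+|\mcA\setminus\mcA g_i|\big)
=2\sum_{i=1}^{\ell}|\mcA g_i\setminus\mcA|.$$
Since $e\leq2h/b$, this proves (2).
\end{proof}

In the next proof, the greedy choice of factors is modelled on a standard
argument bounding the Davenport constant, see \cite[Theorem 1.1]{AGP}. The
last step is the usual calculation of a transfer under the Brauer
homomorphism.

\begin{Lem}\label{interpolate}
Let $h$ and $I$ be as in Lemma~\ref{hitting}. If $w\in V$ is non-zero and
$x(w)=0$ for all $x\in I$, then $w\notin Z_{18h\ell^2}$.
\end{Lem}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of the stabiliser $G_w$ and put $N=N_G(S)$.
Then $Nw\subseteq V^S$. For an $S$-orbit $B\subseteq\Omega$ define
$$n_B:=\prod_{x\in B}x\in\field[V]^S.$$
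On $V^S$ we have $n_B=x^{|B|}$ for each $x\in B$. Since $|B|$ is a power of
$p$ and $\Omega$ spans $V^*$, the $n_B$ separate the points of $V^S$. For
$g\in N$ we have $n_B(gw)=n_{Bg}(w)$. If this is non-zero, then $Bg$ is
disjoint from $I$, and so $|B|<h$. Put $\varepsilon=1/(24h\ell)$.

\smallskip
\noindent{\it Claim. If $X\subseteq Nw$ and $|X|\geq2$, then some $n_B$ is
non-constant on $X$ and takes one of its values at $\varepsilon|B||X|$ or
more points of $X$.}
\smallskip

Suppose not. After translating $X$ by an element of $N$, we may assume
$w\in X$. Choose $b$ such that the set $\mcD$ of $S$-orbits $B$ of length $b$
with $n_B$ non-constant on $X$ is non-empty. Then $b<h$. For $u\in X$, let
$\mcA(u)$ be the set of $S$-orbits $B$ of length $b$ with $n_B(u)\neq0$.
Put
$$\mcA=\mcA(w)\qquad\mbox{and}\qquad\Sigma=\{g\in N\mid g^{-1}w\in X\}.$$
The members of $\mcA$ are disjoint from $I$, and $\mcA(g^{-1}w)=\mcA g$ for
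$g\in\Sigma$. Thus the sets $\mcA(u)$ all have the same size. They also agree
outside $\mcD$, so $z:=|\mcD\setminus\mcA(u)|$ is independent of $u\in X$,
and
$$|\mcA g\setminus\mcA|\leq z\qquad\mbox{for all }g\in\Sigma.$$
For $B\in\mcD$, the polynomial $n_B$ takes each value at fewer than
$\varepsilon b|X|$ points of $X$. Applying this to the value zero and summing
over $\mcD$ gives $z<\varepsilon b|\mcD|$. In particular
$|\mcA\cap\mcD|\geq|\mcD|/2$. Moreover, for $B\in\mcD$, there are more than
$1/(\varepsilon b)\geq\lceil h/b\rceil$ distinct values
$n_B(g^{-1}w)=n_{Bg^{-1}}(w)$ with $g\in\Sigma$. Therefore
$\mcA\cap\mcD\subseteq\mcA_0$, and Lemma~\ref{hitting}(2) gives
$$z\geq\frac{b}{12h\ell}\cdot\frac{|\mcD|}{2}=\varepsilon b|\mcD|.$$
This contradiction proves the claim.

We now build an $S$-invariant $f$ with zero constant term, keeping track of
$X=\{u\in Nw\mid f(u)\neq0\}$. Begin with $f=n_B$, where $n_B(w)\neq0$; this
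has degree less than $h$. While $|X|\geq2$, take $B$ and the value $a$
supplied by the claim, and replace $f$ by $f\cdot(n_B-a)$. The degree
increases by $|B|$, the set $X$ remains non-empty, and its size is multiplied
by at most $\exp(-\varepsilon|B|)$. The process therefore ends with $|X|=1$
and
$$\deg f\leq h+\varepsilon^{-1}\log|G|\leq18h\ell^2.$$
Translating $f$ by an element of $N$, we may assume $X=\{w\}$.

The relative transfer $\tr_S^G(f)$ is $G$-invariant, and its value at $w$ is
$\sum f(gw)$, the sum being over the cosets $Sg$. The $p$-group $S$ permutes
these cosets by right multiplication without changing the summands. The fixed
cosets are those contained in $N$. Hence
$$\tr_S^G(f)(w)=\sum_{Sg\subseteq N}f(gw)=[N\cap G_w:S]\,f(w)\neq0.$$
Since $f$ has no constant term, a homogeneous component of $\tr_S^G(f)$ of
positive degree is non-zero at $w$.
\end{proof}

\begin{The}\label{upper}
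Let $G\neq1$ be a finite group, let $\ell=\lceil\log_2|G|\rceil$, and let
$\Omega$ be a finite $G$-stable spanning subset of $V^*$. Then
$\dim Z_m\leq108\,\ell^4|\Omega|/m$ for all $m\geq1$, and
$$\beta(G,V)\leq108\,\ell^4\,|\Omega|\,(1+\log|\Omega|).$$
\end{The}

\begin{proof}
For $m<18\ell^2$ the first assertion follows from $\dim V\leq|\Omega|$.
Otherwise take $h=\lfloor m/(18\ell^2)\rfloor\geq m/(36\ell^2)$.
By Lemma~\ref{interpolate}, the linear forms in $I$ cut the cone $Z_m$ down
to the origin. Thus $\dim Z_m\leq|I|\leq108\,\ell^4|\Omega|/m$.
Lemma~\ref{koszul} and (\ref{chern}) now give
$\beta\leq108\,\ell^4|\Omega|\sum_{m=1}^{|\Omega|}1/m$.
\end{proof}

We turn to the lower bound.

\begin{Lem}\label{translate}
Let a finite $p$-group $Q$ act linearly on $V$, fixing a vector $v\neq0$.
Suppose that for every non-trivial subgroup $K$ of $Q$ there is a vector $w$,
not fixed by $K$, with $Kw\subseteq w+\field v$. Then
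$f(tv)\in\field[t^{|Q|}]$ for every $f\in\field[V]^Q$.
\end{Lem}

\begin{proof}
We use induction on $|Q|$, the case $Q=1$ being trivial. It suffices to show
that if $f$ is homogeneous of degree $m$ with $f(v)\neq0$, then $|Q|$ divides
$m$. Take the vector $w$ given by the hypothesis for $Q$ itself, and write
$gw=w+\chi(g)v$. Then $\chi$ is a homomorphism from $Q$ onto a non-zero
additive subgroup $A$ of $\field$. Let $e$ be the order of its kernel.

The polynomial $u\mapsto f(w+u)$ is invariant under $\ker\chi$. By induction,
$f(w+tv)=\phi(t^e)$ for some $\phi\in\field[T]$, and $\deg\phi=m/e$ since
$f(v)\neq0$. The $Q$-invariance of $f$ gives $\phi(T+a^e)=\phi(T)$ for all
$a\in A$. Hence $\phi$ is a polynomial in $\prod_{a\in A}(T+a^e)$, and $|A|$
divides $m/e$. Since $|Q|=e|A|$, the result follows.
\end{proof}

Now let $G=\bG^{\sigma}$, $V=L(\lambda)$ and $v$ be as in the Introduction.
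We write $X_{\alpha}$ for the root elements of a Chevalley basis. Call $p$
{\it special} if $p=2$ and $\bG$ has type $B_r$, $C_r$ ($r\geq2$) or $F_4$,
or if $p=3$ and $\bG$ has type $G_2$. Call a dominant weight $\mu$
{\it basic} if $\langle\mu,\gamma^{\vee}\rangle<p$ for all $\gamma\in\Delta$
and, when $p$ is special, $\langle\mu,\gamma^{\vee}\rangle=0$ for all long
$\gamma\in\Delta$.

\begin{Lem}\label{basic}
Let $\mu$ be basic, let $v_{\mu}$ be a highest weight vector of $L(\mu)$, and
let $\alpha$ be a positive root with $\langle\mu,\alpha^{\vee}\rangle>0$.
Then $X_{\alpha}w=v_{\mu}$ for some $w\in L(\mu)$ of weight $\mu-\alpha$.
\end{Lem}

\begin{proof}
The contravariant form on $L(\mu)$ is non-degenerate, so it is enough to
prove $X_{-\alpha}v_{\mu}\neq0$. For simple $\alpha$ this follows from
$X_{\alpha}X_{-\alpha}v_{\mu}=\langle\mu,\alpha^{\vee}\rangle v_{\mu}$.
Let $\alpha$ be a counterexample of least height, and choose
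$\gamma\in\Delta$ with $\langle\alpha,\gamma^{\vee}\rangle>0$.
If $\langle\mu,\gamma^{\vee}\rangle=0$, then a representative of the
reflection $s_{\gamma}$ stabilises $\field v_{\mu}$, and $s_{\gamma}\alpha$
is a counterexample of smaller height. Therefore
$\langle\mu,\gamma^{\vee}\rangle>0$ and $X_{-\gamma}v_{\mu}\neq0$.

Now $\theta=\alpha-\gamma$ is a positive root and
$$0=[X_{\theta},X_{-\alpha}]v_{\mu}=\pm(j+1)X_{-\gamma}v_{\mu},$$
where $j$ is the largest integer for which $\alpha+j\theta$ is a root.
Thus $p$ divides $j+1$, and $\gamma,\gamma+\theta,\ldots,\gamma+p\theta$ are
all roots. Since type $G_2$ with $p=2$ is excluded, $p$ is special and this
is a root string of the greatest possible length. The ends of such a string
are long roots. So $\gamma$ is long, which is impossible since $\mu$ is
basic.
\end{proof}

By Steinberg's tensor product theorem \cite[Theorem 1.1]{St63}, $V$ is a
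tensor product of Frobenius twists of irreducible modules with restricted
highest weights. For special $p$, \cite[Theorem 11.1]{St63} splits each of
these further as $L(\mu')\otimes L(\mu'')$, where $\mu'$ is supported on the
short simple roots and $\mu''$ on the long ones. The module $L(\mu'')$ is the
pull-back of a module with basic highest weight along the special isogeny to
the simply connected group of dual type (see \cite[\S 7.1]{CGP} for this
isogeny). In all cases, therefore,
\begin{equation}\label{tensor}
V=V_1\otimes\cdots\otimes V_k,\qquad v=v_1\otimes\cdots\otimes v_k,
\end{equation}
where $V_i$ is the pull-back of $L(\mu_i)$, with $\mu_i$ basic, along an
isogeny $\pi_i:\bG\to\bG_i$. Each $\pi_i$ maps $\bU_{\alpha}$ onto a root
subgroup $\bU_{\alpha'}$. Here $\alpha'\circ\pi_i$ is a positive multiple of
$\alpha$, and $\pi_i\circ\alpha^{\vee}$ is a positive multiple of
$(\alpha')^{\vee}$. The bijection $\alpha\mapsto\alpha'$ thus respects simple
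roots and supports, the {\it support} of a root being the set of simple roots
which occur in it. The same is true of the permutation of the positive roots
induced by $\sigma$.

Let $J$ be the largest $\sigma$-stable subset of
$\{\gamma\in\Delta\mid\langle\lambda,\gamma^{\vee}\rangle=0\}$. Let $\bP$ be
the corresponding standard parabolic subgroup, with Levi subgroup
$\bL\supseteq\bT$, unipotent radical $\bQ$ and opposite parabolic $\bP^-$.
Then $P=\bP^{\sigma}$ and $Q=\bQ^{\sigma}$. Put $L=\bL^{\sigma}$ and
$P^-=(\bP^-)^{\sigma}$.

\begin{Lem}\label{lines}
The group $Q$ and the vector $v$ satisfy the hypothesis of
Lemma~\ref{translate}.
\end{Lem}

\begin{proof}
Let $1\neq K\leq Q$, and let $\bK$ be the smallest closed subgroup of $\bQ$
which contains $K$ and is normalised by $\bT$. Then $\bK$ is the product of
the root subgroups $\bU_{\alpha}$ which it contains
\cite[28.1]{Humphreys}. Let $\Psi$ be the corresponding set of roots. By
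minimality $\bK\subseteq\sigma^{-1}(\bK)$, so $\Psi$ is $\sigma$-stable.

Let $\Gamma$ be minimal under inclusion among the supports of the roots in
$\Psi$. Since $\bK\subseteq\bQ$, we have $\Gamma\not\subseteq J$. After
applying a power of $\sigma$, we may therefore assume that
$\langle\lambda,\gamma^{\vee}\rangle>0$ for some $\gamma\in\Gamma$. Choose a
factor $V_i$ in (\ref{tensor}) with
$\langle\mu_i,(\gamma')^{\vee}\rangle>0$, primes referring to $\pi_i$. Among
the roots in $\Psi$ with support $\Gamma$, choose $\alpha$ so that $\alpha'$
has least height. Then $\langle\mu_i,(\alpha')^{\vee}\rangle>0$, and no
$\theta\in\Psi\setminus\{\alpha\}$ satisfies $\theta'\leq\alpha'$ in the
dominance order.

By Lemma~\ref{basic}, there is a vector $w_i\in L(\mu_i)$ of weight
$\mu_i-\alpha'$ with $\bU_{\alpha'}w_i=w_i+\field v_i$. For
$\theta\in\Psi\setminus\{\alpha\}$ and $j\geq1$, the character
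$\mu_i-\alpha'+j\theta'$ is not a weight of $L(\mu_i)$, so $\bU_{\theta'}$
fixes $w_i$. Let $w$ be obtained from $v$ by replacing the factor $v_i$ with
$w_i$. Then $\bK w=w+\field v$. Since $w$ is a weight vector, its stabiliser
in $\bK$ is a proper closed subgroup normalised by $\bT$. By the choice of
$\bK$, this stabiliser does not contain $K$.
\end{proof}

Let $x\in V^*$ be the linear form with $x(v)=1$ which vanishes on the other
weight spaces. The stabiliser in $G$ of $\field x$ is $P^-$, which has the
same order as $P$. The group $L$ acts on $x$ and on $v$ by the same scalars.
Hence $|xG|=\omega$. Since $V$ is irreducible, $xG$ spans $V^*$.

\begin{The}\label{exact}
The degree of any homogeneous $f\in\field[V]^G$ with $f(v)\neq0$ is divisible
by $c\,|Q|$, and there is such an invariant of degree $c\,|Q|$.
\end{The}

\begin{proof}
By Lemmas~\ref{translate} and \ref{lines}, $|Q|$ divides $\deg f$. The group
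$P$ acts on $\field v$ through the roots of unity of order dividing $c$, and
$c$ is prime to $p$. Thus $c\,|Q|$ divides $\deg f$.

Let $\bB^-$ be the opposite Borel subgroup. An element $g\in G$ lies in
$\bB^-y\bB$ for a unique element $y$ of the Weyl group, and $y$ is fixed by
$\sigma$. We have $x(gv)\neq0$ precisely when $y\lambda=\lambda$. For
$\sigma$-fixed $y$ this says that $y$ is in the Weyl group of $\bL$, that is,
$g\in\bP^-\bQ\cap G=P^-Q$. So the members of $xG$ which are non-zero at $v$
form the set $xP^-Q$, which has $c\,|Q|$ elements. The elementary symmetric
function of degree $c\,|Q|$ in the members of $xG$ is therefore non-zero at
$v$.
\end{proof}

\section{Orbit lengths and Noether numbers}

We can now prove the main theorem.

\begin{The}\label{maintheorem}
There is an absolute constant $C$ with the following property. Let $G$ be a
finite group of Lie type of rank $r$, other than $G_2(2^f)$, and let $V$ be a
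non-trivial irreducible $\field G$-module. Then
\begin{enumerate}
\item $c\,|Q|\ \leq\ \beta(G,V)\ \leq\
\omega\cdot\min\{\dim V,\ C\,r^4(\log\omega)^5\}$;
\item $\omega\,C^{-\min\{r,\sqrt{\log\omega}\}}\ \leq\ \beta(G,V)\ \leq\
C\,\omega\,(\log\omega)^9$.
\end{enumerate}
In particular $\beta(G,V)=\omega^{1+o(1)}$ as $|G|\to\infty$, uniformly in
$V$.
\end{The}

\begin{proof}
Any set of homogeneous generators of positive degree has a member which is
non-zero at $v$. Hence $\beta\geq c\,|Q|$ by Theorem~\ref{exact}. Taking
$\Omega=xG$ in Lemma~\ref{koszul} and Theorem~\ref{upper} gives
\begin{equation}\label{two}
\beta\leq\omega\dim V\qquad\mbox{and}\qquad
\beta\leq108\,\ell^4\omega\,(1+\log\omega).
\end{equation}
It remains to compare $c\,|Q|$ and $\ell$ with $\omega$. The implied
constants below are absolute.

On the real span of the roots, $\sigma$ acts as a real number $q\geq\sqrt2$
times a map of finite order. Put $D=\dim\bQ$ and $s=|\Delta\setminus J|\geq1$.
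Then $|Q|=q^D\leq\omega$. The sum of the simple roots along a path in the
Dynkin diagram is a root, and it is a root of $\bQ$ if the path has an end
outside $J$. Thus $D\geq r$ and $D\geq s(s+1)/2$, and so
\begin{equation}\label{rs}
r\log q\leq\log\omega,\qquad r=O(\log\omega),\qquad s=O(\sqrt{\log\omega}).
\end{equation}

For $\mathbf{H}=\bG$ or $\mathbf{H}=\bL$, the order formula
\cite[\S 2.9]{Carter} reads
$$|\mathbf{H}^{\sigma}|=q^{\dim\mathbf{H}}\prod_{i=1}^r(1-\epsilon_iq^{-d_i}).$$
Here the $\epsilon_i$ are complex roots of unity and the $d_i$ are the
degrees of the Weyl group of $\mathbf{H}$ acting on the span of $\Delta$.
No degree of an irreducible Weyl group occurs more than twice. The diagram
$J$ has at most $3s$ components, and the degree $1$ occurs $s$ times for
$\bL$. Hence no degree occurs more than $6s$ times for $\bL$. With
$\kappa:=\prod_{d\geq1}(1-2^{-d/2})^{-1}$, we obtain
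$$|G|\leq\kappa^2q^{\dim\bG}\qquad\mbox{and}\qquad
|L|\geq\kappa^{-6s}q^{\dim\bL}.$$
Since $\dim\bG=\dim\bL+2D$,
\begin{equation}\label{ratio}
\frac{\omega}{c\,|Q|}=\frac{[G:P]}{|Q|}=\frac{|G|}{|L|\,|Q|^2}
\leq\kappa^{8s}\leq\kappa^{8r}.
\end{equation}
Together with (\ref{rs}), this proves the lower bound in (2).

Finally, $\dim\bG\leq4r^2$, so (\ref{rs}) gives
$\ell=O(r\log\omega)=O((\log\omega)^2)$. Substituting in (\ref{two}) proves
the upper bounds. The same estimate shows that $\omega\to\infty$ when
$|G|\to\infty$, which gives the last assertion.
\end{proof}

For binary forms of a fixed degree, the lower bound is asymptotically exact.

\begin{The}\label{binary}
Let $q$ be a power of $p$, let $1\leq d<p$, and let $V$ be the space of
binary forms of degree $d$. There is a constant $C_d$, depending only on $d$,
such that
$$0\leq\beta(SL_2(\field_q),V)-\frac{q(q-1)}{\gcd(d,q-1)}\leq C_d\,q.$$
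\end{The}

\begin{proof}
Here $G=SL_2(\field_q)$, $V=L(d)$, $|Q|=q$ and $c=(q-1)/\gcd(d,q-1)$, so the
first inequality is part of Theorem~\ref{maintheorem}. Identify $V$ with the
polynomials in $t$ of degree at most $d$, so that $Q$ acts by translations
and $v=1$. Let $a_j\in V^*$ be the coefficient of $t^j$. We show that
$Z_{m}\subseteq\field\cdot Gv$ for some $m=O_d(q)$.

By the Hilbert-Mumford criterion, the null cone of $SL_2(\field)$ on
$V\oplus V$ consists of the pairs having a common root of multiplicity
greater than $d/2$. In characteristic zero this locus is cut out by finitely
many invariants with integer coefficients, and the same invariants cut it out
in all but finitely many characteristics. So in every characteristic it is
cut out by invariants of degree at most some $E$ depending only on $d$.
Let $u^{(q)}$ be obtained from $u$ by raising the coefficients to the power
$q$. If $\phi$ is an $SL_2(\field)$-invariant on $V\oplus V$, then
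$u\mapsto\phi(u,u^{(q)})$ is $G$-invariant.

Put $m=q\max\{E,d+2\}$ and suppose $w\in Z_m\setminus\field\cdot Gv$. Then
$(w,w^{(q)})$ is in the null cone. A non-zero form has at most one root of
multiplicity greater than $d/2$, so this root of $w$ is rational over
$\field_q$. Moving it to infinity, we may assume that $w$ has degree $e$ with
$1\leq e<d/2$.

The product $\prod_{g\in Q}a_eg$ has degree $q$ and is non-zero at $w$. It
vanishes on $Gw\setminus Pw$, because these forms have a root in $\field_q$
of multiplicity $d-e>e$. The elements of $Pw$ are the forms
$z^{-d}w(z^2t+a)$ with $z\in\field_q^*$ and $a\in\field_q$. On this set $a_e$
takes fewer than $q$ values. It takes the value $a_e(w)$ only when
$z^{d-2e}=1$, and hence at no more than $dq$ points. Multiplying the product
by at most $q+dq$ affine linear factors, we obtain a polynomial $f$ of degree
at most $m$, with zero constant term, which is non-zero at $w$ and vanishes
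on the rest of $Gw$. Since $d<p$, a non-trivial translation fixes only the
constants, so $|G_w|$ is prime to $p$. Thus
$\sum_{g\in G}f(gw)=|G_w|f(w)\neq0$, contradicting $w\in Z_m$.

It follows that $\dim Z_j\leq1$ for $j\geq m$. By Theorem~\ref{exact},
$Z_j=\{0\}$ for $j\geq\max\{m,qc\}$. Lemma~\ref{koszul} gives
$\beta\leq qc+(d+1)m$.
\end{proof}

In bounded dimension, the groups of Lie type control all completely reducible
groups. We use the following theorem of Larsen and Pink
\cite[Theorem 0.2]{LP}. A finite subgroup $G$ of $GL_n(\field)$ has normal
subgroups $\Gamma_3\leq\Gamma_2\leq\Gamma_1$ such that $[G:\Gamma_1]$ is
bounded in terms of $n$, the group $\Gamma_1/\Gamma_2$ is a direct product of
simple groups of Lie type in characteristic $p$, the group
$\Gamma_2/\Gamma_3$ is abelian of order prime to $p$, and $\Gamma_3$ is a
$p$-group.

\begin{The}\label{general}
Let $G\leq GL(V)$ be a finite completely reducible group and let $n=\dim V$.
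If $p=2$, assume that $G$ has no composition factor $G_2(2^f)$. Let
$\omega(G,V)$ be the least size of a $G$-stable spanning subset of $V^*$.
Then
$$\omega(G,V)/C(n)\ \leq\ \beta(G,V)\ \leq\ n\,\omega(G,V),$$
where $C(n)$ depends only on $n$.
\end{The}

\begin{proof}
The upper bound is in Lemma~\ref{koszul}. In what follows, ``bounded'' means
bounded in terms of $n$. Complete reducibility gives $\Gamma_3=1$. The group
$\Gamma_1$ permutes the eigenspaces of $\Gamma_2$, so the centraliser $H_0$
of $\Gamma_2$ in $\Gamma_1$ has index at most $n!$ in $\Gamma_1$. It is
normal in $G$, and it is a central product of $\Gamma_2$ with quasisimple
groups whose simple quotients are of Lie type in characteristic $p$.
By Clifford's theorem, $V$ is completely reducible for $H_0$ and for its
normal subgroups. An irreducible $H_0$-summand is a tensor product over the
factors, and each quasisimple factor which acts non-trivially on it
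contributes dimension at least two. So there are at most $n$ quasisimple
factors. With finitely many exceptions, the universal cover of a simple group
of Lie type is the corresponding simply connected group
\cite[\S 24.2]{MT}. Discarding the exceptional factors leaves a normal
subgroup $H$ of $H_0$, of bounded index in $G$, which is a quotient of
$\Gamma_2\times G_1\times\cdots\times G_k$. Here $k\leq n$ and each $G_i$ is a
finite group of Lie type in the sense of the Introduction.

Decompose $V$ into irreducible $H$-modules and let $W$ be one of them. Then
$\Gamma_2$ acts on $W$ by scalars and $W=\bigotimes_iW_i$, with $W_i$ an
irreducible $G_i$-module; we omit the indices for which $W_i$ is trivial. The
remaining $G_i$ have rank at most $n$. Let $v_i$, $x_i$, $P_i$ and $Q_i$ be
the data attached to $W_i$. Put $v=\bigotimes v_i$ and $x=\bigotimes x_i$,
and let $c$ be the number of multiples of $v$ in $Hv$.

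A non-trivial subgroup of $\prod Q_i$ has non-trivial projection to some
$Q_i$. Applying Lemma~\ref{lines} in that tensor factor shows that
$\prod Q_i$ and $v$ satisfy the hypothesis of Lemma~\ref{translate}. Some
homogeneous $G$-invariant of positive degree at most $\beta(G,V)$ is non-zero
at $v$. Restricting it to $W$ shows that its degree is divisible by
$c\prod|Q_i|$. By (\ref{ratio}),
$$|xH|=c\prod_i[G_i:P_i]\leq\kappa^{8n^2}c\prod_i|Q_i|
\leq\kappa^{8n^2}\beta(G,V).$$
Extend $x$ by zero on the other summands. As $W$ varies, the union of the
orbits $xG$ spans $V^*$, and it has at most
$n\,[G:H]\,\kappa^{8n^2}\beta(G,V)$ elements.
\end{proof}

\section{Concluding Remarks}

Suppose $G=\bG(\field_q)$ is untwisted, and let $\lambda_1,\ldots,\lambda_r$
be the coefficients of $\lambda$ on the fundamental weights, with
$0\leq\lambda_i<q$. Then
$$c=\frac{q-1}{\gcd(q-1,\lambda_1,\ldots,\lambda_r)}\qquad\mbox{and}\qquad
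|Q|=q^D,$$
where $D$ is the number of positive roots not orthogonal to $\lambda$. Weyl's
formula bounds $\dim L(\lambda)$ independently of $p$, so
Theorem~\ref{maintheorem} and (\ref{ratio}) have the following consequence.

\begin{Cor}
Fix the root system and a dominant weight $\lambda\neq0$. As $q$ runs through
the prime powers exceeding $\max\lambda_i$ (odd prime powers in type $G_2$),
the ratio
$$\beta(\bG(\field_q),L(\lambda))\big/q^{D+1}$$
lies between two positive constants.
\end{Cor}

The exponent $D+1$ is the dimension of the orbit $\bG v$. It is $k(n-k)+1$
for the $k$-th exterior power of the natural representation of $SL_n$. It is
$17$, $28$ and $58$ for the smallest non-trivial representations of $E_6$,
$E_7$ and $E_8$ respectively. At the other extreme, for the Steinberg module,
$c=1$ and $Q$ is a Sylow $p$-subgroup, so $|Q|=\dim V$.

\begin{Cor}
If $V$ is the Steinberg module of a finite group $G$ of Lie type other than
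$G_2(2^f)$, then $\dim V\leq\beta(G,V)\leq(\dim V)^{1+o(1)}$ as
$|G|\to\infty$.
\end{Cor}

Our results determine the size of the Noether number, not its exact value.
For the binary cubic over $\field_p$, the explicit generators of \cite{HS3}
give $\beta\leq pc+4$, which is sharper than Theorem~\ref{binary}. We do not
know whether $\beta/\omega$ is bounded above in terms of the rank alone.

The upper bounds in Theorem~\ref{maintheorem} remain valid for $G_2(2^f)$.
However, Lemma~\ref{basic} fails for the six-dimensional representation,
whose highest weight is a root and which has no zero weight. We leave open
the order of the Noether number in that case.

\end{document}
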